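\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\powerset}{\mathcal{P}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\uB}{\mathrm{uB}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\bfSigma}{\boldsymbol{\Sigma}}
\newcommand{\bfDelta}{\boldsymbol{\Delta}}

\DeclareMathOperator{\p}{p}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}

\begin{document}

\title[A short proof of the Schindler--Wilson theorem]{A short proof of the Schindler--Wilson theorem on the perfect set property for universally Baire sets}
\author{Claude}
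\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schindler and Wilson that the perfect set property for universally Baire sets of reals, along with four related statements, has the consistency strength of a virtually Shelah cardinal. For the upper bound, we show that after the Levy collapse each universally Baire set is clopen in a separable topology generated by the trees of an intermediate model. The lower bound takes one tree construction and one countable elementary substructure. It needs neither a characterization of thin sets nor a reformulation of the large cardinal property.
\end{abstract}

\maketitle

\section{Introduction}

By a real we mean an element of $\R=\omega^\omega$. Following Feng, Magidor, and Woodin \cite{FMW}, a set $A\subset\R$ is \emph{universally Baire} when $h^{-1}[A]$ has the Baire property for each topological space $X$ and each continuous $h:X\to\R$. We write $\uB$ for the collection of these sets. They are all Lebesgue measurable, but they need not have the \emph{perfect set property}, that is, be countable or contain a nonempty perfect set: in $L$ there is a coanalytic counterexample.

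Schindler and Wilson \cite{SW} determined the consistency strength of there being no counterexample. The purpose of this article is to give a simpler proof of their theorem. The background theory is ZFC.

Given two structures in $V$, a \emph{generic elementary embedding} between them is an elementary embedding lying in some forcing extension of $V$. The relevant large cardinal is defined in terms of such embeddings.\footnote{Terminology, statement numbers, and comparisons refer to the 2018 preprint of \cite{SW}, which is the full text we have consulted. The journal version uses the name \emph{virtually Shelah for supercompactness}. We know of no proof of Theorem \ref{thm:main} other than that of Schindler and Wilson.}

\begin{defn}[Schindler and Wilson]\label{defn:vS}
Let $\kappa$ be a cardinal and let $f:\kappa\to\kappa$. We call $\kappa$ \emph{virtually Shelah for $f$} if, for some ordinal $\lambda>\kappa$ and some transitive set $M\supset V_\lambda$, some generic elementary embedding $j:V_\lambda\to M$ satisfies $\crit(j)=\kappa$ and $j(f)(\kappa)\le\lambda$. We call $\kappa$ \emph{virtually Shelah} if this holds for all $f:\kappa\to\kappa$.
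\end{defn}

\begin{thm}[Schindler and Wilson]\label{thm:main}
Over ZFC, the six statements below have the same consistency strength.
\begin{enumerate}
\item\label{it:vS} Some cardinal is virtually Shelah.
\item\label{it:few} There are exactly $\omega_1$ universally Baire sets of reals.
\item\label{it:LM} All sets of reals in $L(\R,\uB)$ are Lebesgue measurable.
\item\label{it:LPSP} All sets of reals in $L(\R,\uB)$ have the perfect set property.
\item\label{it:PSP} All universally Baire sets of reals have the perfect set property.
\item\label{it:comb} For each $f:\omega_1\to\omega_1$, the set
\[\{\sigma\in\powerset_{\omega_1}(\lambda):\sigma\cap\omega_1\in\omega_1\text{ and }\otp(\sigma)\ge f(\sigma\cap\omega_1)\}\]
is stationary for some ordinal $\lambda>\omega_1$.
\end{enumerate}
\end{thm}

We keep the overall plan of \cite{SW}. First, the Levy collapse of a virtually Shelah cardinal forces statements \ref{it:few}--\ref{it:PSP}. Second, each of those statements implies statement \ref{it:comb}. Third, statement \ref{it:comb} implies that $\omega_1^V$ is virtually Shelah in $L$. Like Schindler and Wilson, we quote the tree characterization of $\uB$ and the classical theorems of Solovay and Shelah on regularity properties. Each of the three steps is simplified.

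For the first step, Schindler and Wilson show that a universally Baire set is the canonical extension of a $\kappa$-universally Baire set of an intermediate model \cite[Lemma 5.1]{SW}. This involves comparing degrees of universal Baireness and canonical extensions across several models, using inaccessible cardinals supplied by the ineffability of $\kappa$. We keep their diagonalization and lifted embedding, but apply them to a sequence of reals, the boundary points of the set in certain topologies. Then only one tree, covering one real, has to be placed in the target model, and none of that apparatus is needed.

For the second step, they reduce statements \ref{it:few} and \ref{it:LM} to statement \ref{it:PSP} by a characterization of thin universally Baire sets based on Mansfield's theorem \cite[Lemma 4.1]{SW}. They then show that a certain set of codes for ordinals is universally Baire by amalgamating two transfinite families of trees \cite[Lemma 5.3]{SW}. We use the same set of codes, but replace both families by a single tree. The construction works for all subsets of that set, which makes the characterization of thin sets unnecessary.

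For the third step, they use one hull to prove inaccessibility in $L$ and another to verify a Magidor-style reformulation of Definition \ref{defn:vS} \cite[Lemma 5.4]{SW}. A separate argument, with a third hull, recovers the definition from the reformulation \cite[Proposition 2.5]{SW}. We also use condensation and absoluteness, but verify the definition directly from one hull.

The auxiliary results that we bypass are of independent interest, and we do not reprove them. Our lemmas do suffice for the second equiconsistency in \cite{SW}. Recall that an inaccessible cardinal $\kappa$ is \emph{$\Sigma_2$-reflecting} when $V_\kappa\prec_{\Sigma_2}V$.

\begin{thm}[Schindler and Wilson]\label{thm:second}
Over ZFC, the statement $\uB=\bfDelta^1_2$ has the same consistency strength as the existence of a cardinal that is both $\Sigma_2$-reflecting and virtually Shelah.
\end{thm}

Sections \ref{sec:embeddings} and \ref{sec:trees} contain the preliminaries on embeddings and on trees. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:second} is deduced in Section \ref{sec:second}.

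\section{Generic embeddings and the virtual Shelah property}\label{sec:embeddings}

We begin with a well-known absoluteness fact (see Bagaria, Gitman, and Schindler \cite[Lemma 2.6]{BGS}).

\begin{lem}\label{lem:abs}
Let $\mathcal M$ and $\mathcal N$ be structures in a transitive model $W$ of ZFC. If $\mathcal M$ embeds elementarily into $\mathcal N$ in $V$, then $W$ satisfies that there is a generic elementary embedding of $\mathcal M$ into $\mathcal N$.
\end{lem}
\begin{proof}
Let $g\subset\Col(\omega,\mathcal M)$ be $V$-generic. In $W[g]$, enumerate $\mathcal M$ as $(a_n:n<\omega)$ and form the tree of finite sequences $(b_0,\dots,b_{n-1})$ whose type in $\mathcal N$ is that of $(a_0,\dots,a_{n-1})$ in $\mathcal M$. Its infinite branches correspond to elementary embeddings. It has one in $V[g]$, so it has one in $W[g]$ by the absoluteness of wellfoundedness.
\end{proof}

The next lemma lets us force over the domain and codomain of an embedding. It is a weak form of \cite[Lemma 2.2]{SW}, obtained by the same device of enlarging $f$.

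\begin{lem}\label{lem:zfc}
Let $\kappa$ be virtually Shelah. Then $\kappa$ is inaccessible. Moreover, for each $f:\kappa\to\kappa$ there is a generic elementary embedding $j:V_\mu\to N$ between transitive models of ZFC such that $\crit(j)=\kappa$, $j(f)(\kappa)<\mu$, and $V_\mu\subset j(V_\kappa)$.
\end{lem}
\begin{proof}
An embedding $j$ as in Definition \ref{defn:vS} fixes $\omega$ and, by induction on rank, every element of $V_\kappa$. If $\alpha<\kappa$ and $s:V_\alpha\to\kappa$, then $j(s)=s$ is bounded in $j(\kappa)$, so $s$ is bounded in $\kappa$. Hence $\kappa$ is inaccessible.

Given $f$, we may therefore choose $g:\kappa\to\kappa$ with $g(\alpha)>\max(\alpha,f(\alpha))$ and $V_{g(\alpha)}\models\text{ZFC}$ for all $\alpha$. Take $j:V_\lambda\to M$ as in Definition \ref{defn:vS} for the function $\alpha\mapsto g(\alpha)+1$, and let $\mu=j(g)(\kappa)$. Then $\max(\kappa,j(f)(\kappa))<\mu<\lambda$. Since $V_\lambda\subset M$, the model $M$ computes $V_\mu$ correctly. By elementarity, $V_\mu$ satisfies ZFC and is contained in $j(V_\kappa)$. Now restrict $j$ to $V_\mu$ and let $N=j(V_\mu)$.
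\end{proof}

\section{Trees and universally Baire sets of reals}\label{sec:trees}

From now on a \emph{tree} is a tree on $\omega\times\lambda$ for some ordinal $\lambda$. Its projection $\p[T]$ is the set of reals $x$ such that $(x,b)$ is an infinite branch of $T$ for some $b\in\lambda^\omega$. The statements $x\in\p[T]$ and $\p[T]\ne\emptyset$ assert illfoundedness, so they are absolute for transitive models of ZFC containing the parameters. From two trees one can define trees projecting to the union and to the intersection of their projections in all such models.

By Feng, Magidor, and Woodin \cite[Theorem 2.1]{FMW}, a set $A\subset\R$ is universally Baire exactly when for each poset $\mathbb P$ there are trees $T$ and $\tilde T$ with
\begin{equation}\label{eq:uB}
\p[T]=A,\qquad \p[\tilde T]=\R\setminus A,\qquad\text{and}\qquad \Vdash_{\mathbb P}\p[T]\cup\p[\tilde T]=\R.
\end{equation}

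We will build trees in the following standard way. An \emph{open condition} on a pair $(y,s)\in\R\times\lambda^\omega$ says that some initial segment of $(y,s)$ lies in a given set $O$. For open conditions given by sets $O_k$ ($k<\omega$), there is a tree whose projection, in $V$ and in all generic extensions, is the set of $y$ such that some pair $(y,s)$ meets every condition. Namely, take the triples $(y\res n,s\res n,w\res n)$, where $w\in\omega^\omega$, such that $(y\res w(k),s\res w(k))\in O_k$ whenever $k<n$ and $w(k)\le n$. Then code the last two coordinates as one.

For a transitive set model $W$ of ZFC, the sets $\p[T]$ with $T\in W$ cover $\R$ and are closed under finite intersections. They therefore form a basis for a topology on $\R$, which we call the \emph{$W$-topology}. It is an analogue of the Gandy--Harrington topology. The next observation is a topological form of an argument in \cite[Proposition 6.1]{SW}, where it serves to compute complexity over $L$.

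\begin{lem}\label{lem:dense}
If $A$ is clopen in the $W$-topology, then $A$ is the closure of $A\cap W$ in that topology.
\end{lem}
\begin{proof}
By absoluteness, each nonempty basic open set contains a real of $W$. So $\R\cap W$ is dense, and any clopen set is the closure of its intersection with a dense set.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\kappa$ be inaccessible, let $G\subset\Col(\omega,\mathord<\kappa)$ be $V$-generic, and write $G\res\alpha=G\cap\Col(\omega,\mathord<\alpha)$. We recall the usual facts about $V[G]$. It satisfies $\kappa=\omega_1=2^\omega$. Each of its reals lies in one of the ZFC models $V_\kappa[G\res\alpha]$ with $\alpha<\kappa$, and each of these models has countably many reals. By the $\kappa$-chain condition, each function $\kappa\to\kappa$ in $V[G]$ is bounded pointwise by one in $V$. Finally, Solovay \cite[Part III]{Sol} proved that in $V[G]$ all sets of reals definable from reals and elements of $V$ are Lebesgue measurable and have the perfect set property.

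\begin{lem}\label{lem:clopen}
Suppose that $\kappa$ is virtually Shelah and $G\subset\Col(\omega,\mathord<\kappa)$ is $V$-generic. In $V[G]$, each universally Baire set is clopen in the $V_\kappa[G\res\alpha]$-topology for some $\alpha<\kappa$.
\end{lem}
\begin{proof}
Suppose that $A$ is a counterexample. In $V[G]$, choose $\vec x=(x_\alpha:\alpha<\kappa)$ so that $x_\alpha$ is a boundary point of $A$ in the $V_\kappa[G\res\alpha]$-topology. Take $f:\kappa\to\kappa$ in $V$ with $f(\alpha)>\alpha$ and $x_\alpha\in V_\kappa[G\res f(\alpha)]$ for all $\alpha$.

In a generic extension of $V[G]$, take $j:V_\mu\to N$ as given by Lemma \ref{lem:zfc} for $f$. Put $\beta=j(f)(\kappa)$ and $K=j(V_\kappa)$, so that $\kappa<\beta<\mu$ and $V_\mu\subset K$. By forcing further, extend $G$ to a $V$-generic filter $H\subset\Col(\omega,\mathord<j(\kappa))$. As $j$ fixes each condition in $G$, it lifts to an elementary embedding $j:V_\mu[G]\to N[H]$ with $j(G)=H$. The model $V_\mu[G]$ consists of all sets of rank less than $\mu$ in $V[G]$, so it contains $A$ and $\vec x$ and sees the stated properties of $\vec x$. By elementarity, the real $x=j(\vec x)(\kappa)$ lies in $K[H\res\beta]\subset V[H\res\beta]$, and
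\begin{equation}\label{eq:boundary}
N[H]\models\text{``$x$ is a boundary point of $j(A)$ in the $K[G]$-topology.''}
\end{equation}

Now $V[H\res\beta]$ is an extension of $V[G]$ by a poset $\mathbb P$ of size at most $|\beta|$. In $V[G]$, take $T$ and $\tilde T$ as in \eqref{eq:uB} for $A$ and $\mathbb P$. A set and its complement have the same boundary, so by symmetry we may assume that $T$ has a branch $(x,b)$ in $V[H\res\beta]$. A $\mathbb P$-name for $b$ allows at most $|\beta|$ values, so $\ran(b)\subset\ran(e)$ for some $e:\beta\to\Ord$ in $V[G]$. Let
\[U=\{(r,t)\in(\omega\times\beta)^{<\omega}:(r,e\circ t)\in T\}.\]
Then $x\in\p[U]$ and $U\in V_\mu[G]\subset K[G]$. In $V_\mu[G]$ we have $\p[U]\subset A$, so in $N[H]$ we have $\p[j(U)]\subset j(A)$. Also, if $(y,c)$ is a branch of $U$ then $(y,j\circ c)$ is a branch of $j(U)$. By absoluteness, $N[H]$ satisfies
\[x\in\p[U]\subset\p[j(U)]\subset j(A).\]
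Thus $x$ is an interior point of $j(A)$ in the $K[G]$-topology, contrary to \eqref{eq:boundary}.
\end{proof}

This gives the first step.

\begin{prop}\label{prop:forward}
If $\kappa$ is virtually Shelah and $G\subset\Col(\omega,\mathord<\kappa)$ is $V$-generic, then $V[G]$ satisfies statements \ref{it:few}--\ref{it:PSP}.
\end{prop}
\begin{proof}
Work in $V[G]$. By Lemmas \ref{lem:clopen} and \ref{lem:dense}, each $A\in\uB$ is the closure of a countable set $a$ in the $V_\kappa[G\res\alpha]$-topology for some $\alpha<\kappa$. The triple $(\alpha,G\res\alpha,a)$ is hereditarily countable, so it is coded by a real. Hence one formula defines every universally Baire set from a real and the $V_\kappa$ of the ground model. This gives $|\uB|\le 2^\omega=\omega_1$, and equality holds because singletons are universally Baire.

Each member of $L(\R,\uB)$ is definable from finitely many ordinals, reals, and universally Baire sets, and hence from reals and elements of $V$. Solovay's theorem now gives statements \ref{it:LM}--\ref{it:PSP}.
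\end{proof}

For the second step, associate to each real $y$ the relation $<_y$ on $\omega$ given by $m<_y n\iff y(2^m3^n)=0$. We say that $y$ \emph{codes} an ordinal $\xi$ if $(\omega;<_y)\cong(\xi;\in)$.

\begin{lem}\label{lem:codes}
If statement \ref{it:comb} fails, then there is an uncountable set $A$ of reals coding distinct ordinals such that all subsets of $A$ are universally Baire.
\end{lem}
\begin{proof}
Let $f$ be a counterexample to statement \ref{it:comb}. Any larger function is also a counterexample, so we may assume that $f$ is strictly increasing and takes infinite values. Choose a real $x_\alpha$ coding $f(\alpha)$ for each $\alpha<\omega_1$, and let $A=\{x_\alpha:\alpha<\omega_1\}$.

Fix a subset $B=\{x_\alpha:\alpha\in I\}$, where $I\subset\omega_1$, and a poset $\mathbb P$. The tree $T$ of all pairs $(x_\alpha\res n,(\alpha,\dots,\alpha))$ with $\alpha\in I$ projects to $B$ in $V$ and in all generic extensions. We need a tree $\tilde T$ for the complement.

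Let $\lambda>\max(\omega_1,|\mathbb P|)$ be a cardinal. Every club in $\powerset_{\omega_1}(\lambda)$ contains all countable sets closed under some function $F:\lambda^{<\omega}\to\lambda$ (Kueker; see Jech \cite[Theorem 8.28]{Jech}). By the choice of $f$, we may therefore fix $F$ such that each countable $F$-closed $\sigma\subset\lambda$ satisfies
\[\sigma\cap\omega_1\in\omega_1\quad\text{and}\quad\otp(\sigma)<f(\sigma\cap\omega_1).\]
Consider the following countably many open conditions on $(y,s)\in\R\times\lambda^\omega$, indexed by $m,n<\omega$ and $t\in\omega^{<\omega}$:
\begin{itemize}
\item[(a)] if $m<_y n$, then $s(2m)<s(2n)$;
\item[(b)] $F(s\circ t)\in\ran(s)$;
\item[(c)] if $s(n)\in I$, then $y\ne x_{s(n)}$.
\end{itemize}
As in Section \ref{sec:trees}, there is a tree $\tilde T$ such that in $V$ and in all generic extensions,
\[y\in\p[\tilde T]\iff\text{$<_y$ is illfounded, or some pair $(y,s)$ satisfies (a)--(c).}\]

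In $V$, the set $\p[\tilde T]$ is disjoint from $B$. Otherwise some pair $(x_\alpha,s)$ with $\alpha\in I$ satisfies (a)--(c). For $\sigma=\ran(s)$, conditions (a) and (b) give
\[f(\alpha)\le\otp(\sigma)<f(\sigma\cap\omega_1).\]
Since $f$ is increasing, $\alpha<\sigma\cap\omega_1$. So $\alpha\in\ran(s)$, which violates (c).

Conversely, in $V$ or in an extension by $\mathbb P$, let $y\notin B$ be a real such that $<_y$ is wellfounded. Let $s(2n)$ be the rank of $n$ in $<_y$, which is less than $\lambda$ because $\lambda$ remains uncountable. Let the odd coordinates of $s$ list the closure of these ranks under $F$. Then (a) and (b) hold, and (c) holds because $y\notin B$. So every real outside $B$ is in $\p[\tilde T]$, and the two trees satisfy \eqref{eq:uB} for $B$ and $\mathbb P$.
\end{proof}

\begin{prop}\label{prop:comb}
Each of statements \ref{it:few}--\ref{it:PSP} implies statement \ref{it:comb}.
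\end{prop}
\begin{proof}
Suppose that statement \ref{it:comb} fails, and take $A$ from Lemma \ref{lem:codes}. Then $|\uB|\ge2^{\omega_1}$, so statement \ref{it:few} fails.

By the boundedness theorem, the ordinals coded in an analytic set of codes are bounded below $\omega_1$ (see Jech \cite[Corollary 25.14]{Jech}). Hence all closed subsets of $A$ are countable, and $A$ refutes statements \ref{it:LPSP} and \ref{it:PSP}.

The model $L(\R,A)\subset L(\R,\uB)$ satisfies ZF + DC, as it does for any set of reals $A$. Comparing the coded ordinals wellorders $A$ in type $\omega_1$ within this model. Shelah \cite[Theorem 5.1B]{She} proved in ZF + DC that if $\omega_1$ injects into $\R$, then some set of reals is not Lebesgue measurable. Such a set in $L(\R,A)$ is also nonmeasurable in $L(\R,\uB)$ and in $V$, since all three models have the same Borel codes. So statement \ref{it:LM} fails.
\end{proof}

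For the third step we find a level $L_\gamma$ with two elementary embeddings into a rank initial segment $W$ of $L$. One is the inclusion and the other is the inverse of a transitive collapse. The desired property travels down the first and back up the second.

\begin{lem}\label{lem:L}
Statement \ref{it:comb} implies that $\omega_1^V$ is virtually Shelah in $L$.
\end{lem}
\begin{proof}
Let $\kappa=\omega_1^V$ and let $f:\kappa\to\kappa$ be in $L$. An embedding that works for a larger function also works for $f$, so we may assume that $f(\alpha)>\alpha$ for all $\alpha$. Choose $g:\kappa\to\kappa$ such that for all $\alpha$,
\[g(\alpha)>f(\alpha)\quad\text{and}\quad L_{g(\alpha)}\prec L_\kappa.\]
Apply statement \ref{it:comb} to $\alpha\mapsto g(\alpha)+1$ to obtain an ordinal $\lambda_0>\kappa$, and take a limit ordinal $\lambda\ge\lambda_0$ with $L_\lambda=V_\lambda^L$. Stationary subsets of $\powerset_{\omega_1}(\lambda_0)$ lift to stationary subsets of $\powerset_{\omega_1}(L_\lambda)$. So there is a countable $X\prec L_\lambda$ with $\kappa,f\in X$ such that $\delta=X\cap\kappa$ is an ordinal and $\otp(X\cap\lambda)>g(\delta)$. By condensation, $X$ is the range of an elementary embedding
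\[\pi:L_{\bar\lambda}\to L_\lambda\quad\text{with}\quad\crit(\pi)=\delta\quad\text{and}\quad\pi(\delta)=\kappa.\]
Put $\beta=f(\delta)$ and $\gamma=g(\delta)$, so that $\delta<\beta<\gamma<\bar\lambda<\kappa$. Let $\bar f=\pi^{-1}(f)$ and $W=\pi(L_\gamma)$.

Since $\pi$ fixes $L_\delta$ pointwise and $\pi(L_\delta)=L_\kappa$, we have $L_\delta\prec L_\kappa$. Together with $L_\gamma\prec L_\kappa$ this gives $L_\delta\prec L_\gamma$, and applying $\pi$ gives $L_\kappa\prec W$. Thus
\begin{equation}\label{eq:chain}
L_\delta\prec L_\gamma\prec L_\kappa\prec W.
\end{equation}

We check that $W$ is a rank initial segment of $L$ satisfying ZFC. The ordinal $\delta$ is a cardinal in $L_{\bar\lambda}$, hence in $L_\gamma$, hence in $L_\kappa$. A largest cardinal of $L_\kappa$ would belong to $L_\delta$ by \eqref{eq:chain}, so there is none. Therefore $\kappa$ is inaccessible in $L$, and $L_\kappa=V_\kappa^L$ satisfies ZFC. By \eqref{eq:chain}, $W$ satisfies ZFC and $L_\gamma=V_\gamma^L$. So in $L_{\bar\lambda}$, the set $L_\gamma$ contains all subsets of its elements. Applying $\pi$, the same is true of $W$ in $L_\lambda=V_\lambda^L$, as required.

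Now let $M=\pi(V_\beta^L)\in W$. This set is transitive, and $M\supset\pi(L_\delta)=L_\kappa\supset V_\beta^L$. The map $\pi$ restricts to an elementary embedding
\[(V_\beta^L;\in,\bar f,\xi)_{\xi\le\delta}\longrightarrow(M;\in,f,\pi(\xi))_{\xi\le\delta}.\]
Both structures belong to $W$, because $\pi(\xi)=\xi$ for $\xi<\delta$. Any elementary embedding $j$ between them has $\crit(j)=\delta$ and $j(\bar f)(\delta)=f(\delta)=\beta$. By Lemma \ref{lem:abs},
\[W\models\text{``$\delta$ is virtually Shelah for $\bar f$.''}\]
By \eqref{eq:chain}, $L_\gamma$ satisfies the same statement. Applying $\pi$, we obtain
\[W\models\text{``$\kappa$ is virtually Shelah for $f$.''}\]
As $W$ is a rank initial segment of $L$, the witnesses for this statement also work in $L$.
\end{proof}

By Propositions \ref{prop:forward} and \ref{prop:comb}, statement \ref{it:vS} implies that statements \ref{it:few}--\ref{it:comb} hold in a forcing extension. By Proposition \ref{prop:comb} and Lemma \ref{lem:L}, each of those statements implies that statement \ref{it:vS} holds in $L$. Theorem \ref{thm:main} follows.

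\section{Proof of Theorem \ref{thm:second}}\label{sec:second}

The deduction follows \cite[Section 6]{SW}, with the lemmas above in place of the ones used there. It relies on two results of Feng, Magidor, and Woodin \cite[Theorem 2.4 and the proof of Theorem 3.3]{FMW}. First, if $\kappa$ is $\Sigma_2$-reflecting, then $\Col(\omega,\mathord<\kappa)$ forces $\bfDelta^1_2\subset\uB$. Second, if $\bfDelta^1_2\subset\uB$, then $\omega_1^V$ is $\Sigma_2$-reflecting in $L$ and all $\bfSigma^1_2$ sets have the perfect set property.

\begin{proof}[Proof of Theorem \ref{thm:second}]
If $\uB=\bfDelta^1_2$, then by the second result $\omega_1^V$ is $\Sigma_2$-reflecting in $L$ and statement \ref{it:PSP} holds. By Proposition \ref{prop:comb} and Lemma \ref{lem:L}, $\omega_1^V$ is also virtually Shelah in $L$.

Conversely, let $\kappa$ be $\Sigma_2$-reflecting and virtually Shelah. It is $\Sigma_2$-reflecting in $L$ because $L$ is $\Sigma_1$-definable. It is virtually Shelah in $L$ by Lemma \ref{lem:L}, applied in a $\Col(\omega,\mathord<\kappa)$-extension of $V$, where statement \ref{it:comb} holds. Let $G\subset\Col(\omega,\mathord<\kappa)$ be $L$-generic and work in $L[G]$. The first result gives $\bfDelta^1_2\subset\uB$.

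Let $A\in\uB$. By Lemma \ref{lem:clopen}, $A$ is clopen in the $W$-topology for some $W=L_\kappa[G\res\alpha]$ with $\alpha<\kappa$. By Lemma \ref{lem:dense}, its complement is the closure of the countable set $D=(\R\cap W)\setminus A$. Thus
\[x\in A\iff\text{some tree $T\in L_\kappa[G\res\alpha]$ has $x\in\p[T]$ and $\p[T]\cap D=\emptyset$.}\]
The right side is witnessed by a countable level of $L[G\res\alpha]$ containing $T$, a branch of $T$, and rank functions for the sections of $T$ at the members of $D$. So it is $\Sigma_1$ over the hereditarily countable sets in the parameters $G\res\alpha$ and $D$, which means that $A$ is $\bfSigma^1_2$. The same applies to $\R\setminus A$, so $A$ is $\bfDelta^1_2$.
\end{proof}

\end{document}
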